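\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\En}{\mathcal{E}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}
\title{Large Deviations of Shot Noise in Disordered Multichannel Quantum Wires}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We derive from the DMPK equation the disorder averaged generating function of the charge transmitted through a metallic wire, when the number of attempts $M$ is comparable to the conductance. To leading order its logarithm is quadratic in $M$ only up to a critical value, where a third order transition occurs. On the side of small charge we obtain it in closed form beyond the transition, where the transmission spectrum has a gap.
\end{abstract}

At zero temperature the charge passing through one quantum channel is binomially distributed \cite{LL}, and in a diffusive conductor the noise power is one third of its Poisson value \cite{BB}. Muttalib and Chen \cite{MC} averaged the multichannel generating function $\chi$ over disorder, treating a Laguerre ensemble as a Coulomb fluid, and found $\ln\av{\chi}$ to be quadratic in the number of attempts $M$. A wire is described more accurately by the Dorokhov-Mello-Pereyra-Kumar (DMPK) equation \cite{DMPK}, in which the repulsion of the eigenvalues is not purely logarithmic \cite{BR,Caselle}. With this repulsion Lee, Levitov and Yakovets \cite{Lee} calculated the terms of order $M$ and $M^2$, and left a remainder $O(M^3)$. The corresponding fluid with a gap was treated approximately in ref.~\cite{MWG}. Rigorous results on typical fluctuations in the unitary class include a central limit theorem for an approximate ensemble \cite{WY}, and the local statistics and conductance variance of the DMPK ensemble throughout the metallic regime \cite{WW}. Large deviations of linear statistics, with third order transitions, were found for chaotic cavities by Vivo, Majumdar and Bohigas \cite{VMB}.

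Here we determine $\ln\av{\chi}$ for the DMPK wire when $M$ is of the order of the conductance $g$. Both known terms are then of order $g^2$, and the average is dominated by exponentially rare samples. We prove a variational formula which holds in the whole metallic regime and for all three symmetry classes; no approximate joint density is assumed. It shows that the remainder in ref.~\cite{Lee} is $o(g^2)$ if and only if $M/g$ does not exceed a threshold, which we find. For deviations towards small charge we also solve the problem above the threshold, in terms of elliptic integrals. The results are eqs.~(\ref{quad}) and (\ref{main}) for the generating function and eq.~(\ref{ldp}) for the charge distribution.

Let a voltage $V$ act for a time $t_0$, and take $M=eVt_0/h$ to be an integer. The disorder averaged probability $P(Q)$ of transmitting $Q$ electrons is given by \cite{LL,MC}
\begin{equation}
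\sum_Q P(Q)z^Q=\av{\chi(z)},\qquad \chi(z)=\prod_{a=1}^N(1-T_a+zT_a)^M .
\end{equation}
We take $z>0$, since these values control the tails of $P(Q)$. Write the transmission eigenvalues as $T_a=T(x_a)=1/\cosh^2x_a$. The DMPK equation is the Fokker-Planck equation of the diffusion \cite{BR}
\begin{equation}\label{sde}
\begin{gathered}
dx_a=d\mathcal B_a+\partial_a\ln\omega\;dr,\qquad x_a(0)=0,\\
\omega=\prod_{a<b}[\sinh(x_b-x_a)\sinh(x_b+x_a)]^{\beta/2}\prod_a(\sinh 2x_a)^{1/2},
\end{gathered}
\end{equation}
where the $\mathcal B_a(r)$ are independent Brownian motions. The symmetry index is $\beta=1,2$ or $4$, but any fixed $\beta\ge1$ is allowed. Eq.~(\ref{sde}) has a unique strong solution from any point in the closure of the chamber $0<x_1<\dots<x_N$, and this solution lies in the open chamber for all $r>0$ \cite{exist}. A wire of length $L$ and mean free path $l$ corresponds to $r=t=L/[l(\beta N+2-\beta)]$, and its ohmic conductance is $g=1/(\beta t)\simeq Nl/L$. We consider the limit
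\begin{equation}\label{limit}
g\to\infty,\qquad N/g\to\infty,\qquad M/(\beta g)\to m\in(0,\infty),
\end{equation}
with no further relation between $N$ and $g$.

We first treat a general product statistic. Let $f(x)$ be a smooth real function of $T\in[0,1]$ which vanishes at $T=0$, and put
\begin{equation}
\Lambda_N=\frac{1}{\beta g^2}\ln\av{e^{\beta gX}},\qquad X=\sum_a f(x_a(t)).
\end{equation}
Integrals without limits run over $(0,\infty)$, a hat denotes the transform $\hat f(k)=\int f(x)\cos kx\,dx$, and $C$ denotes constants which depend only on $f$ and $\beta$. We will prove that
\begin{equation}\label{var}
\Lambda_N\to\Lambda=\max_{\nu\ge-1}\left\{\int f(1+\nu)\,dx-\En(\nu)\right\},\qquad
\En(\nu)=\int\frac{\hat\nu(k)^2\,dk}{k(1-e^{-\pi k})}.
\end{equation}
Here $g(1+\nu)$ has the meaning of an eigenvalue density. The maximum is over a closed convex set in the Hilbert space with squared norm $\En$, whose elements are the derivatives $\nu=\eta'$ of odd functions $\eta$ in the Sobolev space $H^{1/2}(\mathbb R)$.

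The form $\En$ is the one which governs small fluctuations \cite{BR}. The difficulty is that the usual Coulomb gas estimates have errors growing with $N$, and $N$ may be much larger than $g^2$. We therefore show first that $N$ can be replaced by $n=\lceil sg\rceil$ with a large fixed $s$. We then compare the $n$-channel wire with a Coulomb gas, and finally let $s\to\infty$.

We need some bounds which are uniform in $N$. By It\^o's formula, $\sum_a\psi(x_a)$ has the noise term $\sum_a\psi'(x_a)d\mathcal B_a$ and the drift
\begin{equation}\label{drift}
\begin{gathered}
\frac12\sum_a\Gamma(x_a,x_a)+\frac\beta2\sum_{a<b}\Gamma(x_a,x_b),\\
\Gamma(x,y)=2\,\frac{\psi'(x)\sinh2x-\psi'(y)\sinh2y}{\cosh2x-\cosh2y}.
\end{gathered}
\end{equation}
For $\psi=T$ one has $\Gamma=-4T(x)T(y)$. The conductance $G=\sum_aT_a$ thus has the familiar drift \cite{MS} $-\beta G^2+(\beta-2)\sum_aT_a^2\le-G^2$, and its quadratic variation grows at a rate at most $4\min(G,G^2)$. For $\kappa(r)=\kappa_0g(r/t)^2$ with $\kappa_0>0$, the drift of $e^{\kappa G}$, divided by $e^{\kappa G}$, is at most
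\[
(\dot\kappa+2\kappa^2)G-\kappa G^2\le(\dot\kappa+2\kappa^2)^2/4\kappa=O(g^3).
\]
Also $d\av{G}/dr\le\beta\av{G}-\beta\av{G}^2$, and the drift of $1/G$ is at most $\beta+5/G$. Integrating these three inequalities, and using $\av{G}\ge1/\av{1/G}$, we get
\begin{equation}\label{apriori}
\av{e^{\kappa_0gG(t)}}\le e^{C(\kappa_0)g^2},\qquad
\frac{e^{-5r}}{\beta r+1/N}\le\av{G(r)}\le1+\frac1{\beta r}.
\end{equation}
Next take $\psi=e^{-\epsilon x}$ with $0<\epsilon\le1$. Then $-\psi'\sinh2x=\frac\epsilon2(v^{1-\epsilon/2}-v^{-1-\epsilon/2})$ is concave and increasing in $v=e^{2x}$, and $v$ is concave and increasing in $\cosh 2x$. Hence $\Gamma$ is negative and nondecreasing in each argument. In particular $\Gamma(x,y)\le\Gamma(x,x)\le-\epsilon\psi(x)\psi(y)$ for $y\le x$. The drift (\ref{drift}) is then at most $-\frac\epsilon4[\sum_a\psi(x_a)]^2$, and so
\begin{equation}\label{expsum}
\Big\langle\sum_ae^{-\epsilon x_a(r)}\Big\rangle\le\frac{4}{\epsilon r}.
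\end{equation}

We can now reduce the number of channels. Let $y$ be the solution of (\ref{sde}) with $N$ channels and $x$ the solution with $n\le N$ channels, driven by the same $\mathcal B_1,\dots,\mathcal B_n$. The Hessian of $\ln\omega$ is negative semidefinite and its off-diagonal elements are nonnegative. The first property implies that two solutions with the same noise and the same number of channels never increase their Euclidean distance. The two together imply that $y_a\le x_a$ for $a\le n$. Indeed, the extra channels only push the first $n$ downwards. The vector $v_a=y_a-x_a$ therefore obeys $\dot v\le\mathsf Hv$ componentwise, where $\mathsf H$ is an average of Hessians. Its positive and negative parts satisfy $\frac12\,d|v^+|^2/dr\le v^+\!\cdot\mathsf Hv^+-v^+\!\cdot\mathsf Hv^-\le0$, so that $v^+=0$.

Put $x_a=\infty$ for $a>n$, and measure the difference between the two wires by
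\begin{equation}
H=\sum_{a=1}^N\left(e^{-\epsilon y_a}-e^{-\epsilon x_a}\right).
\end{equation}
Each term lies in $[0,1]$, so the quadratic variation of $H$ grows at a rate at most $\epsilon^2H$. By the sign and monotonicity of $\Gamma$, the drift of $H$ is nonpositive. Therefore $\exp\{2H/[\epsilon^2(r+t)]\}$ is a supermartingale. Fix $t_1=\tau t$ with $0<\tau<1$. Conditionally on any history with $H(t_1)\le\epsilon^2g$, Markov's inequality gives
\begin{equation}\label{superexp}
\mathrm{Prob}\left[H(t)>\epsilon^{3/2}g\right]\le\exp\left[-\beta g^2(\epsilon^{-1/2}-2)\right].
\end{equation}
Such histories are typical when $s$ is large. For each $\delta>0$ there is a constant $C_{\epsilon\delta}$ such that
\[
e^{-\epsilon y}-e^{-\epsilon x}\le\delta e^{-\epsilon y/2}+C_{\epsilon\delta}[T(y)-T(x)],\qquad0\le y\le x\le\infty,
\]
because the left side can exceed the first term on the right only if $y$ is bounded and $x-y$ is bounded away from zero. By (\ref{apriori}) and (\ref{expsum}),
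\[
\frac{\av{H(t_1)}}{g}\le\frac{8\beta\delta}{\epsilon\tau}+C_{\epsilon\delta}\left[\frac1{s\tau^2}+o(1)\right].
\]
As $\delta$ is arbitrary, $\mathrm{Prob}[H(t_1)>\epsilon^2g]$ tends to zero if we take the limit (\ref{limit}) and then $s\to\infty$.

To apply this, replace $X$ by $\Phi=X\,c(G/g)$, where $c$ is a smooth cutoff equal to $1$ on $[0,R]$ and to $0$ beyond $R+1$. Since $|\Phi|\le|X|\le CG$, eq.~(\ref{apriori}) shows that samples with $G>Rg$ contribute at most $e^{(C-R)g^2}$ to $\av{e^{\beta gX}}$ or $\av{e^{\beta g\Phi}}$. Both averages exceed $e^{-Cg^2}$ by Jensen's inequality. For a sufficiently large fixed $R$, the replacement thus changes $\Lambda_N$ and $\Lambda_n$ by $o(1)$. Now $|\partial_a\Phi|\le Ce^{-2x_a}$, and $\Phi=0$ for $G>(R+1)g$, so that
\begin{equation}\label{Phi}
|\Phi|\le Cg,\qquad|\nabla\Phi|\le C\sqrt g,\qquad|\Phi(y)-\Phi(x)|\le CH/\epsilon .
\end{equation}
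Let $e^{\Psi_N}$ be the conditional average of $e^{\beta g\Phi(y(t))}$ given $y(t_1)$, and define $\Psi_n$ in the same way from $x$. Both $|\Psi_N|$ and $|\Psi_n|$ are at most $Cg^2$. Because distances do not increase, $\Psi_N$ has Lipschitz constant $Cg^{3/2}$ as a function of $y(t_1)$, and so has its conditional average as a function of $y(r)$ for $r<t_1$. The latter is therefore a martingale with quadratic variation at most $Cg^3t_1$. This standard concentration argument \cite{DGW} gives
\[
0\le\ln\av{e^{\Psi_N}}-\av{\Psi_N}\le C\tau g^2,
\]
and the same holds for $\Psi_n$. It remains to compare $\av{\Psi_N}$ with $\av{\Psi_n}$, for which typical histories suffice. If $\epsilon$ is small and $H(t_1)\le\epsilon^2g$, then (\ref{superexp}) and (\ref{Phi}) give $|\Psi_N-\Psi_n|\le C\sqrt\epsilon\,g^2+\ln2$. Hence $|\Lambda_N-\Lambda_n|$ is at most $C(\tau+\sqrt\epsilon)$ in the iterated limit. Since $\tau$ and $\epsilon$ are arbitrarily small,
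\begin{equation}\label{local}
\lim_{s\to\infty}\ \limsup_{g,\,N/g\to\infty}\left|\Lambda_N-\Lambda_{\lceil sg\rceil}\right|=0 .
\end{equation}

The wire with $n=\lceil sg\rceil$ channels can be compared directly with a Coulomb gas. Let $\omega_0$ be obtained from $\omega$ by replacing each $\sinh$ by its argument. The process (\ref{sde}) with $\omega_0$ in place of $\omega$ is a radial Dunkl process, whose density at time $t$ is proportional to $\omega_0^2e^{-|x|^2/2t}$ \cite{RV}. The two drifts differ by a bounded function. By Girsanov's theorem and It\^o's formula, the weight of a DMPK path relative to a Dunkl path is
\[
\frac{\omega}{\omega_0}(x(t))\,\exp\left[-\frac12\int_0^t\left(\frac{\nabla^2\omega}{\omega}-\frac{\nabla^2\omega_0}{\omega_0}\right)dr\right].
\]
We use the Calogero-Sutherland identity \cite{OP,BR}
\[
\frac{\nabla^2\omega}{\omega}=\mathrm{const}+\frac{\beta(\beta-2)}2\sum_{a<b}\sum_\pm\frac1{\sinh^2(x_b\pm x_a)}-\sum_a\frac1{\sinh^22x_a},
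\]
and its analogue for $\omega_0$, in which again $\sinh v$ is replaced by $v$. Since $\sinh^{-2}v-v^{-2}$ is bounded, the exponent is a constant up to $O(n^2t)$, which is $O(g)$ at fixed $s$. The exact joint density is therefore
\begin{equation}\label{jpd}
\mathrm{const}\times\omega\,\omega_0\,\exp\left[-\tfrac12\beta g|x|^2+O(g)\right],
\end{equation}
uniformly in $x$. Without the error term this is the metallic approximation of refs.~\cite{BR,Caselle}.

In the variables $x_a^2$, eq.~(\ref{jpd}) is a Laguerre ensemble perturbed by continuous one- and two-body potentials of sublinear growth. For such a gas the logarithm of the partition function equals minus the minimum of the continuum energy, up to $o(n^2)$ \cite{gas}. Thus at fixed $s$
\begin{equation}\label{fixeds}
\begin{gathered}
\Lambda_n\to\sup_\mu\left\{\int f\,d\mu-F(\mu)\right\}+\inf_\mu F(\mu),\\
F(\mu)=\frac14\iint u\,d\mu\,d\mu+\frac12\int x^2d\mu,
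\end{gathered}
\end{equation}
where $\mu$ runs over positive measures of mass $s$, and $u(x,y)=-\ln|(x^2-y^2)(\sinh^2x-\sinh^2y)|$.

The minimizer $\mu_s$ of $F$ was found by Wang and Yao \cite{WY}. In our variables it is supported on an interval $[0,x_s]$ with $x_s>s$, where its density is
\[
\rho_s(x)=\frac2\pi\,\im U,\qquad x=U+\frac12\ln\frac{U+s}{U-s},
\]
with $U$ in the first quadrant. The potential $\int u(x,y)\,d\mu_s(y)+x^2$ is constant on the support and larger outside it. The equation for $U$ implies that $\re U\le x$ and that $2\,\im U$ is the angle subtended at $U$ by the segment $[-s,s]$. Hence $\rho_s\le1$, and $\rho_s\to1$ uniformly on bounded sets as $s\to\infty$.

For $\mu$ of finite energy, the difference $\nu=\mu-\mu_s$ has total mass zero. The representations
\begin{equation}\label{reps}
\ln|x|=\int\frac{e^{-k}-\cos kx}{k}\,dk,\qquad
\ln\frac{\sinh x}{x}=2\int\frac{1-\cos kx}{k(e^{\pi k}-1)}\,dk
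\end{equation}
then give $\frac14\iint u\,d\nu\,d\nu=\En(\nu)$. Consequently $F(\mu)-F(\mu_s)\ge\En(\nu)$, with equality if $\mu$ is supported in $[0,x_s]$. Since $\nu\ge-\rho_s\ge-1$, the limit in (\ref{fixeds}) is at most $\Lambda+\int f(\rho_s-1)\,dx$, which tends to $\Lambda$.

Conversely, let $\nu=\eta'>-1$ with $\eta$ odd, smooth and compactly supported. Then $\rho_s+\nu$ is an admissible density on $[0,x_s]$ for large $s$, and its value in (\ref{fixeds}) tends to the value of $\nu$ in (\ref{var}). Such $\nu$ are dense in the set $\nu\ge-1$. To see this, mollify $\eta$, which makes it bounded, multiply it by a constant slightly below $1$, and cut it off on a long enough scale. So the limit in (\ref{fixeds}) tends to $\Lambda$ as $s\to\infty$. Together with (\ref{local}), this proves (\ref{var}).

It is convenient to complete the square in (\ref{var}). Define the linear response $\nu_f$ by $\hat\nu_f=\pi^{-1}k(1-e^{-\pi k})\hat f$, so that $\int f\nu\,dx$ is twice the scalar product of $\nu_f$ and $\nu$. Then
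\begin{equation}\label{square}
\Lambda=\Lambda_2-D,\qquad\Lambda_2=\int f\,dx+\En(\nu_f),\qquad D=\min_{\nu\ge-1}\En(\nu-\nu_f).
\end{equation}
The quadratic expression $\Lambda_2$ is thus correct if and only if $\nu_f\ge-1$. Let $h\ge0$ be an even $C^1$ function of compact support. Expanding $\En(\nu-\nu_f-\nu_h)\ge0$ and using $\int h\nu\,dx\ge-\int h\,dx$, we find
\begin{equation}\label{dual}
D\ge-\int h(1+\nu_f)\,dx-\En(\nu_h).
\end{equation}
Suppose that $\rho=1+\nu_f+\nu_h$ is nonnegative and vanishes wherever $h>0$. The right side of (\ref{dual}) then equals $\En(\nu_h)$, which is the value attained by $\nu=\rho-1$. In that case $\rho$ is the optimal density, and
\begin{equation}\label{Dh}
D=-\frac12\int h(1+\nu_f)\,dx .
\end{equation}

We return to shot noise, for which $f=m\ln[1+(z-1)T]$. Since $\chi$ is monotonic in $M$ and (\ref{square}) is continuous in $m$, we have in the limit (\ref{limit})
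\begin{equation}
\ln\av{\chi(z)}=\beta g^2\left[\Lambda(m,z)+o(1)\right].
\end{equation}
Put $p=\pi/2$ and $z=\cosh^2\theta$. For $z<1$ this means $\theta=i\varphi$ with $0<\varphi<p$. From $f''=m[T(x+\theta)+T(x-\theta)-2T(x)]$ and $\hat T=pk/\sinh pk$ we obtain
\[
\hat f=\frac{\pi m(1-\cos k\theta)}{k\sinh pk},\qquad\hat\nu_f=2me^{-pk}(1-\cos k\theta).
\]
The second integral in (\ref{reps}) now gives
\begin{equation}\label{quad}
\Lambda_2=m\theta^2+m^2\ln\frac{\sinh^3\theta}{\theta^3\cosh\theta},
\end{equation}
which are the two terms of ref.~\cite{Lee}. With $\zeta(x)=1/(x^2+p^2)$, the response is
\begin{equation}\label{resp}
\begin{split}
\nu_f&=m[2\zeta(x)-\zeta(x-\theta)-\zeta(x+\theta)]\\
&=\frac{2m\theta^2(\theta^2+p^2-3x^2)}{(x^2+p^2)[(x^2+p^2-\theta^2)^2+4p^2\theta^2]}.
\end{split}
\end{equation}
For $z<1$ its minimum is at $x=0$, because the denominator is positive and increasing, and the numerator is most negative there. Therefore $\Lambda=\Lambda_2$ for $m\le m_c$ and $\Lambda<\Lambda_2$ for $m>m_c$, where
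\begin{equation}\label{mc}
m_c=\begin{cases}
p^2(p^2-\varphi^2)/(2\varphi^2),&z<1,\\[4pt]
1\big/\max_{x\ge0}\,[\zeta(x-\theta)+\zeta(x+\theta)-2\zeta(x)],&z>1 .
\end{cases}
\end{equation}
In the second case $m_c>1/\zeta(0)=\pi^2/4$. Note that some breakdown is unavoidable. For $z<1$ we must have $\av{\chi}\le1$, whereas the coefficient of $M^2$ is positive, both in (\ref{quad}) and in the formula of ref.~\cite{MC} continued to real $z$.

We now solve the problem for $z<1$ and $m>m_c$, by constructing a density which vanishes on an interval $[0,x_0]$. For $0<q<1$ let $\Delta=(\cos^2\alpha+q\sin^2\alpha)^{1/2}$, and define
\[
A=\int_0^p\frac{\cos^2\alpha}{\Delta}\,d\alpha,\quad B=\int_0^p\frac{\sin^2\alpha}{\Delta}\,d\alpha,\quad K=A+B,\quad E=A+qB .
\]
Thus $K$ and $E$ are the complete elliptic integrals of modulus $\sqrt{1-q}$. Integrating the derivative of $\sin\alpha\cos\alpha/\Delta$ shows that $A=q\int_0^p\Delta^{-3}\sin^2\alpha\,d\alpha$. It follows that $A>qB$ and $dK/dq=-A/2q$; also $dE/dq=B/2$. We use the classical Schwarz-Christoffel map for a capacitor with two finite plates \cite{Palmer},
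\begin{equation}\label{map}
\xi(w)=\int_0^w\frac{E-qKv^2}{\sqrt{(1-v^2)(1-qv^2)}}\,dv .
\end{equation}
Legendre's relation gives $\xi(1)=p$, and the substitution $qv^2=\Delta^2$ gives $\xi(q^{-1/2})=\xi(1)$. The first quadrant is therefore mapped onto the first quadrant cut along a segment $[p,p+ix_0]$. The tip of the cut corresponds to $w^2=E/qK$. From (\ref{map}), $x_0\to0$ as $q\to1$ and $x_0\to\infty$ as $q\to0$.

By reflection, $S(\xi)=w^2$ extends to an even analytic function in the plane with the two cuts $\pm p+i[-x_0,x_0]$. On the cuts it is real, with $1\le S\le1/q$, and it is smaller on the inner bank than on the outer one. It vanishes only at $\xi=0$, where $S\simeq\xi^2/E^2$, and it takes the value $\sigma=S(\varphi)\in(0,1)$ only at $\pm\varphi$. Its derivative is
\begin{equation}\label{Sprime}
S'=\frac{2\sqrt{S(1-S)(1-qS)}}{E-qKS}.
\end{equation}
In the cut quadrant $\arg S'$ is a bounded harmonic function with boundary values $0$ and $\pm\pi/2$, so that $\re S'\ge0$ there. Inserting a Laurent series in (\ref{Sprime}), we find at infinity
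\begin{equation}\label{c1}
\begin{gathered}
qK^2S=\xi^2+c_0+c_1\xi^{-2}+\dots,\\
c_1=\tfrac13K^2\left[2(1+q)EK-qK^2-3E^2\right].
\end{gathered}
\end{equation}
Define the functions
\begin{equation}\label{Omega}
\begin{gathered}
\Omega=\frac{qK^2}2S+m\ln\frac{S}{S-\sigma},\\
W=\frac{qK^2S-\xi^2-c_0}2+m\ln\frac{S\,(\xi^2-\varphi^2)}{(S-\sigma)\,\xi^2}.
\end{gathered}
\end{equation}
We require that $d\Omega/dS$ vanish at $S=E/qK$, which makes $\Omega'$ continuous at the tips of the cuts. This condition and the definition of $\sigma$ read
\begin{equation}\label{param}
2m=\frac{E^2}{q\sigma}-EK,\qquad
\arccos\sqrt z=\int_0^{\sqrt\sigma}\frac{(E-qKv^2)\,dv}{\sqrt{(1-v^2)(1-qv^2)}}.
\end{equation}

The argument of the logarithm in $W$ has no zeros or poles, and it does not wind around either cut, where $S/(S-\sigma)>0$. So $W$ is single valued and even, and it vanishes at infinity. Its jump $h(x)=W(p-0+ix)-W(p+0+ix)$ equals that of $\Omega$. It is a real, even $C^1$ function which vanishes for $|x|\ge x_0$. By Cauchy's formula,
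\begin{equation}\label{cauchy}
W(\xi)=\frac1{2\pi}\int_{-x_0}^{x_0}h(y)\left[\frac1{p+iy-\xi}+\frac1{p+iy+\xi}\right]dy .
\end{equation}
For $\re\xi>p$ this gives $W'=\int\hat\nu_he^{-k(\xi-p)}dk$. Similarly, the derivative of $m\ln[\xi^2/(\xi^2-\varphi^2)]$ is $\int\hat\nu_fe^{-k(\xi-p)}dk$. Therefore
\begin{equation}\label{rho}
\rho(x)=1+\nu_f+\nu_h=\frac1p\,\re\Omega'(p+0+ix).
\end{equation}
This vanishes for $x\le x_0$, because $\im\Omega$ is constant along the cut.

It remains to show that (\ref{param}) can be solved, and that $\rho\ge0$ and $h\ge0$. We do this by varying $q$ at fixed $\varphi$, in the spirit of ref.~\cite{BuR}, where equilibrium measures are differentiated with respect to their mass. At fixed $w$ one has $\partial_q\xi=\frac12Bw\sqrt{(1-w^2)/(1-qw^2)}$, as is checked by differentiating both sides in $w$. Hence at fixed $\xi$
\begin{equation}\label{dS}
\partial_qS=-\frac{BS(1-S)}{E-qKS}.
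\end{equation}
Applying this to $\sigma$ in the first of eqs.~(\ref{param}), we get
\begin{equation}\label{dm}
2\frac{dm}{dq}=-\frac{A^2-q^2B^2}{q^2\sigma}-\frac{(1-q)ABE}{q(E-qK\sigma)}+\frac{A^2-qB^2}{2q}<0 .
\end{equation}
The sign follows from $A>qB$ and $E>qK$: the first two terms are negative, and so is the sum of the first and the third. As $q\to1$ we have $\sigma\to\varphi^2/p^2$ and $m\to m_c$, while $m\to\infty$ as $q\to0$. So (\ref{param}) has exactly one solution $(q,\sigma)\in(0,1)^2$ for each $m>m_c$.

By (\ref{dS}), $\partial_q(\Omega/m)$ is a rational function of $S$. Its possible pole at $S=E/qK$ is cancelled by the tip condition, the one at $S=0$ by the factor $S$ in (\ref{dS}), and the one at $S=\sigma$ by the variation of $\sigma$. It is therefore linear in $S$, and the behaviour $\Omega\simeq\xi^2/2$ at infinity fixes the coefficient:
\begin{equation}\label{deform}
\partial_q\frac\Omega m=\frac{qK^2}{2}\,S\;\frac{d}{dq}\frac1m+\mathrm{const},\qquad\frac{d}{dq}\frac1m>0 .
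\end{equation}
Now fix $x>0$. The quantity $\rho(x)/m$ is continuous in $q$, and it vanishes whenever $x_0\ge x$, in particular for small $q$. Where $x_0<x$ it is nondecreasing in $q$, by (\ref{deform}) and $\re S'\ge0$. Hence $\rho\ge0$. Likewise $h(x)/m$ is continuous in $q$, and it vanishes whenever $x_0\le x$, in particular for $q$ near $1$. Where $x_0>x$ it is decreasing in $q$, because $S$ is smaller on the inner bank. Hence $h\ge0$. This proves that (\ref{rho}) is the optimal density. It has no weight at transmissions between $1/\cosh^2x_0$ and $1$.

The two integrals in (\ref{Dh}) can be read off from (\ref{cauchy}). At infinity $W\simeq-\xi^{-2}\int h\,dx$. For $-p<\xi<p$ we have $W=p^{-1}\int\hat he^{-pk}\cosh k\xi\,dk$, so that $\int h\nu_f\,dx=2m[W(0)-W(\varphi)]$. Comparison with (\ref{c1}) and (\ref{Omega}) gives
\[
\int h\,dx=-\frac{c_1}2+m(\varphi^2-qK^2\sigma),
\]
\[
\int h\nu_f\,dx=m(\varphi^2-qK^2\sigma)+2m^2\ln\frac{\varphi^3S'(\varphi)}{2E^2\sigma^2}.
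\]
Adding half the sum of these to (\ref{quad}), we obtain for $0<z<1$ and $m>m_c$
\begin{equation}\label{main}
\begin{split}
\lim\frac{\ln\av{\chi(z)}}{\beta g^2}={}&-\frac{K^2}{12}\left[2(1+q)EK-qK^2-3E^2\right]-mqK^2\sigma\\
&+\frac{m^2}2\ln\frac{(1-z)^3(1-\sigma)(1-q\sigma)}{z\,\sigma^3E^4(E-qK\sigma)^2},
\end{split}
\end{equation}
where $q$ and $\sigma$ are determined by (\ref{param}). Eq.~(\ref{main}), with the threshold (\ref{mc}) below which (\ref{quad}) is exact, is the main result of this paper.

The transition is of third order. Put $\gamma=1/m$ and keep $z<1$ fixed. By (\ref{dual}), $D/m^2$ is a maximum of functions linear in $\gamma$, so its derivative is $-\gamma\int h\,dx$. The coefficient of $\xi^{-2}$ in (\ref{deform}) then gives $\partial_\gamma^2(D/m^2)=c_1/2$. Both $D$ and $\int h\,dx$ vanish at $q=1$. Near that point (\ref{c1}) and (\ref{dm}) give
\[
c_1\simeq\frac{p^4}8(1-q)^2,\qquad m-m_c\simeq\frac{p^2J}{64}(1-q)^2,\qquad J=\frac{6p^2}{\varphi^2}+\frac{4p^2}{p^2-\varphi^2}-1 .
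\]
Integrating twice, we find that as $m\downarrow m_c$
\begin{equation}
\Lambda-\Lambda_2\simeq-\frac{\pi^2}{6Jm_c^2}\,(m-m_c)^3 .
\end{equation}

The departure from (\ref{quad}) is also cubic for $z>1$. By (\ref{resp}), the numerator of $1+\nu_f$ is a monic cubic in the variable $x^2+p^2$. Its constant term is positive, so one root is negative. As $\nu_f(0)>0$, the density $\rho_c$ at $m=m_c$ has a single zero $\bar x>0$, which is exactly double. For $m=m_c(1+\epsilon)$ we have $1+\nu_f=(1+\epsilon)\rho_c-\epsilon$. Put $y=(x-\bar x)/\sqrt\epsilon$, and choose a smooth compactly supported $v$ with zero integral and $v(y)\ge1-\frac14\rho_c''(\bar x)y^2$. For small $\epsilon$ the function $\nu=\nu_f+\epsilon v(y)$ is admissible in (\ref{square}), and scaling shows that $D=O(\epsilon^3)$. Conversely, take $h=\epsilon^{3/2}v_1(y)$ in (\ref{dual}), with $v_1\ge0$ a narrow bump at $y=0$. Both terms are of order $\epsilon^3$. The first is positive and linear in $v_1$, so it dominates if $v_1$ is small. Thus $\Lambda_2-\Lambda$ lies between two positive multiples of $(m-m_c)^3$ just above $m_c$.

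We finally turn to the distribution of charge. The squared distance from a closed convex set in a Hilbert space is continuously differentiable. By (\ref{square}), $\Lambda(m,e^\lambda)$ is therefore finite and differentiable for all real $\lambda$. These are the hypotheses of the G\"artner-Ellis theorem \cite{DZ}, so $j=Q/Mg$ satisfies a large deviation principle with speed $\beta g^2$:
\begin{equation}\label{ldp}
\mathrm{Prob}\left[Q\approx jMg\right]\asymp e^{-\beta g^2I(j)},\qquad
I(j)=\sup_{z>0}\left[mj\ln z-\Lambda(m,z)\right].
\end{equation}
Near $j=1$, eq.~(\ref{quad}) gives the Gaussian exponent with variance $Mg/3+2M^2/15\beta$, as in ref.~\cite{Lee}. For every $m>0$, however, eq.~(\ref{main}) takes over when $j$ falls below the value of $m^{-1}z\,\partial_z\Lambda_2$ at the threshold, which is
\begin{equation}
j_c=\varphi\cot\varphi-\frac m2\left[1+3\cot\varphi\left(\cot\varphi-\frac1\varphi\right)\right],\qquad\varphi=\frac{p^2}{\sqrt{p^2+2m}} .
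\end{equation}
For small $m$ one has $j_c\simeq m/2$. For large $m$ it tends to $1-\pi^4/240\approx0.594$, so that in long measurements the quadratic formula already fails when the charge is about $41\%$ below its mean.

If $m\le\pi^2/4$ there is no transition at $z>1$, and eqs.~(\ref{quad}) and (\ref{main}) give the generating function for all $z>0$, and hence the whole of $I(j)$. For larger $m$ they do so except where $z>1$ and $m>m_c$. There $\Lambda$ is given by the convex problem (\ref{square}), which we have not solved in closed form. All of these results concern the exponent at order $g^2$; the prefactors and the localized regime lie outside the present method.

\end{document}
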